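\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ma}{\mathcal{M}}

\begin{document}
\title{Global Regularity of Radial Chaplygin Flows and Relativistic
Membranes below a Critical Mach Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a smooth radial flow of a Chaplygin gas in two space
dimensions cannot break down, at the centre or elsewhere, while its
Mach number stays below $1/\sqrt5$. This number is the exact
threshold for implosion and cavitation from $C^1$ data in a backward
characteristic cone. Global smooth solutions follow for explicit
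classes of large data, which need not decay and may have an
arbitrarily large density ratio. The regularity results also hold for
axisymmetric relativistic membranes. The proofs rest on the
characteristic method and a maximum principle valid up to the centre.
\end{abstract}

\section{Introduction}

The subject of this paper is the regularity of large radially
symmetric solutions to the Euler equations of a Chaplygin gas in
$\R^{1+2}$:
\begin{equation}\label{a1}
\rho_t+\nabla\cdot(\rho v)=0,\qquad
v_t+v\cdot\nabla v+\rho^{-1}\nabla p=0,\qquad p=p_0-\rho^{-1}.
\end{equation}
Here $\rho>0$ is the density, $v$ is the velocity, $p_0$ is a
constant, and the sound speed is $c=1/\rho$. We prescribe
\begin{equation}\label{a2}
\rho(0,x)=\rho_0(x),\quad v(0,x)=v_0(x),\qquad x\in\R^2 .
\end{equation}
A flow is called radial if $\rho=\rho(t,r)$ and $v=u(t,r)x/r$, where
$r=|x|$. Its Mach number is $\Ma=|u|/c$.

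All characteristic fields of \eqref{a1} are linearly degenerate. Majda
\cite{Majda} conjectured that a smooth solution of such a system
persists unless the solution itself, and not only its gradient, blows
up; see \cite{GaoYin} for a recent formulation. For small
perturbations of a rest state, global existence was proved by Godin
\cite{Godin} for spherically symmetric flows in three dimensions. In
the plane it was proved by Kong, Liu and Wang \cite{KLW} for
irrotational flows, by Ding, Witt and Yin \cite{DWY} for radial flows
with variable entropy, and by Hou and Yin \cite{HouYin} for flows with
swirl. Ding, Xin and Yin \cite{DXY} treated short pulse data, which
have large derivatives but are concentrated in a thin shell. A
counterexample to the conjecture in three dimensions has recently been
announced \cite{Counter}.

A closely related equation (see Bordemann and Hoppe \cite{BH})
describes relativistic membranes, that is, timelike extremal graphs
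$x_3=\varphi(t,x)$ in Minkowski space $\R^{1+3}$:
\begin{equation}\label{a3}
\partial_t\frac{\varphi_t}{\sqrt{1+|\nabla\varphi|^2-\varphi_t^2}}
-\nabla\cdot\frac{\nabla\varphi}{\sqrt{1+|\nabla\varphi|^2-\varphi_t^2}}=0 .
\end{equation}
Small smooth data give global solutions by Lindblad \cite{Lindblad2},
and short pulse data by J. Wang and Wei \cite{WangWei}. The result
closest to ours is due to S. Wang and Zhou \cite{WangZhou}, who proved
global well-posedness for radial data that are small in a scale
invariant norm of $H^2\times H^1$ type. Large axisymmetric membranes
can become singular \cite{CaiLiu,EggersHoppe,Wong}.

For large radial solutions of either equation, the difficulty lies at
the centre. The Riemann invariants obey no maximum principle there,
even in linear acoustics, and the energy is supercritical. We determine
the largest Mach number for which an amplitude bound by the $C^1$ norm
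of the data survives the focusing. Below that number we prove Majda's
conjecture for smooth radial flows, with no restriction on the size of
the data. The conclusion is stronger than conjectured, since the
solution itself cannot blow up either.

\begin{defn}\label{def1}
Write $W=(\rho,v)$ for \eqref{a1}, with state space $\{\rho>0\}$, and
$W=(\varphi_t,\nabla\varphi)$ for \eqref{a3}, with state space
$\{|\varphi_t|<1\}$. Radial initial data $W_0$ are \emph{admissible}
if they are smooth with all derivatives bounded, take values in a
compact subset of the state space, and satisfy
$\sup|x||\nabla W_0(x)|<\infty$.
\end{defn}

\begin{rem}\label{rem11}
In both cases $W$ solves a symmetrizable hyperbolic system. We use the
classical local theory in uniformly local Sobolev spaces; see Kato
\cite{Kato} and Majda \cite[Chapter 2]{Majda}. Admissible data have a
unique maximal smooth solution on an interval $[0,T^*)$, and it is
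radial. For $T<T^*$ all its derivatives are bounded on
$[0,T]\times\R^2$, and its values there lie in a compact subset of the
state space. If $T^*<\infty$, then either $W$ leaves every such compact
subset or $\nabla W$ is unbounded on $[0,T^*)\times\R^2$.
\end{rem}

Our main theorem is the following.

\begin{thm}\label{thm11}
Assume that

$(H_1)$:\quad the data $(\rho_0,v_0)$ are admissible;

$(H_2)$:\quad for some finite $T\in(0,T^*]$,
\begin{equation}\label{a4}
\sup_{[0,T)\times\R^2}\Ma<\frac1{\sqrt5}.
\end{equation}
Then $T<T^*$. In particular $\rho$, $1/\rho$, $v$ and all their
derivatives are bounded on $[0,T)\times\R^2$.
\end{thm}

The remaining statements use some functions of the data. When $\Ma<1$
initially, put $D=r\partial_r$ and
\begin{equation}\label{a5}
A_0=\log(c_0+u_0),\quad B_0=\log(c_0-u_0),\quad
\sigma_0=A_0-B_0,\quad \vartheta_0=e^{-\sigma_0},
\end{equation}
\begin{equation}\label{a6}
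\begin{cases}
X_0=(1+\vartheta_0)DA_0+\frac12\vartheta_0\sinh\sigma_0,\\[1mm]
Z_0=A_0+\frac23X_0,\\[1mm]
U_0=(1+\vartheta_0)DZ_0-\frac23\vartheta_0
\big(\frac32-\cosh\sigma_0\big)X_0 .
\end{cases}
\end{equation}
Let $[m,M]$ be the smallest closed interval containing all values of
$A_0$, $B_0$ and $Z_0$.

By a \emph{flow in a backward cone} we mean a radial solution of
\eqref{a1} on a set
\[
\mathcal K=\{0\le t<T,\ |x|\le R(t)\},\qquad R>0,\quad
R'(t)=(u-c)(t,R(t)),
\]
which is $C^1$ on $\mathcal K$ and smooth where $|x|<R(t)$. For such a
flow, $m$ and $M$ are computed on the base $|x|\le R(0)$.

\begin{thm}\label{thm12}
{\rm(i)} Every flow in a backward cone with $\Ma\le1/\sqrt5$ satisfies
\[
e^m\le c\pm u\le e^M\quad\text{in }\mathcal K .
\]
{\rm(ii)} For every $\mu>1/\sqrt5$ there are two flows in backward
cones with $T=1$ and $\Ma\le\mu$ such that, uniformly as $t\to T$,
$\rho\to\infty$ for the first and $\rho\to0$ for the second.
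\end{thm}

\begin{thm}\label{thm13}
Assume $(H_1)$, that $\sup\Ma<1/\sqrt5$ at $t=0$, and that one of the
following holds:

$(H_3)$:\quad $\displaystyle M-m<\log\frac{3+\sqrt5}{2}+\frac{\sqrt5}{6}
=1.335\ldots$;

$(H_4)$:\quad $\sup|X_0|<\frac12$, \ $\sup|U_0|<\frac12$ \ and \
$\sup|\sinh\sigma_0|<1$.

\noindent Then the solution is global and smooth, and
$e^m\le c\pm u\le e^M$ for all $t\ge0$.
\end{thm}

\begin{thm}\label{thm14}
Theorems \ref{thm11} and \ref{thm13} hold for radial solutions of
\eqref{a3}, after the following replacements. Write
$\varphi_t=\tanh\chi$ and $\varphi_r=\sinh s/\cosh\chi$, and put
\[
A=\chi+s,\quad B=\chi-s,\quad
\vartheta=\frac{\cosh A}{\cosh B},\quad
\Ma=\frac{|\varphi_r|}{\sqrt{1+\varphi_r^2-\varphi_t^2}} .
\]
The initial values of $A$, $B$, $A-B$ and $\vartheta$ replace
\eqref{a5}. The bounds in the conclusions are those for $W$ and its
derivatives in Theorem \ref{thm11}, and $m\le A,B\le M$ in Theorem
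\ref{thm13}. Condition \eqref{a4} reads
$\sup\varphi_r^2/(1-\varphi_t^2)<1/4$.
\end{thm}

\begin{rem}\label{rem12}
Let the gas start from rest and put $h=-\log\rho_0$. Then
\[
X_0=2Dh,\qquad Z_0=h+\tfrac43Dh,\qquad U_0=\tfrac43Dh+\tfrac83D^2h .
\]
Since $h(r)$ is a weighted average of $Z_0$ over $[0,r]$, condition
$(H_3)$ says that $h+\frac43rh'$ has oscillation less than
$1.335\ldots$. Higher derivatives are not restricted. Condition
$(H_4)$ holds if $|Dh|\le\frac1{10}$ and $|D^2h|\le\frac1{10}$, which
allows an arbitrarily large ratio $\sup\rho_0/\inf\rho_0$. Neither
condition requires a limit at infinity.

For membranes, $(H_3)$ covers a cone at rest with any slope less than
$1/2$, if its tip is rounded off slowly enough on the scale of
$\log r$. The critical norm used in \cite{WangZhou} is infinite for
such data. The result of \cite{WangZhou} allows rougher data than ours,
so neither class contains the other.
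\end{rem}

\begin{rem}\label{rem13}
We do not decide Majda's conjecture for radial flows whose Mach number
reaches $1/\sqrt5$. Moreover, the optimality in Theorem \ref{thm12}
concerns $C^1$ data in a cone. For data that are smooth on the closed
base, we know only that the threshold for boundedness of the density
lies in $[1/\sqrt5,1/2]$. The upper bound comes from the classical
homogeneous collapse $u=r/(t-1)$, $c=(1-t)^2$, which has $\Ma\le1/2$
in the cone $r\le(1-t)^3/2$.
\end{rem}

To our knowledge, Theorems \ref{thm11}, \ref{thm13} and \ref{thm14} are
the first regularity results for these equations that include the
centre and have explicit hypotheses of order one in place of a small
parameter.

Several of the tools have earlier sources. Weighted derivatives along
the true characteristics, and the treatment of $1/r$ terms as averages
along characteristics leaving the axis, were used for small radial
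waves in three dimensions by Lindblad \cite{Lindblad1} and by Zhou and
Lei \cite{ZhouLei}. Invariant regions for corrected gradient variables
of supersonic radial flows appear in Cai, Chen and Wang \cite{CCW}.
Our decay of oscillation follows the familiar pattern of De Giorgi,
with a barrier of Hopf type. Self-similar solutions have been studied
for membranes in \cite{EggersHoppe} and for polytropic gases in
\cite{JT}, among many other works.

In section 2 we reduce both equations to one system and state the
\textit{a priori} estimates. Section 3 contains the identities along
characteristics and a comparison lemma. The maximum principle and the
decay of oscillation are proved in section 4, and the gradient estimate
in section 5. Section 6 proves global existence. In section 7 we
construct the singular flows of Theorem \ref{thm12}.

\section{A priori estimates}

For a radial flow, \eqref{a1} is equivalent to
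\[
\big(\partial_t+(u-c)\partial_r\big)(c+u)=\frac{cu}{r},\qquad
\big(\partial_t+(u+c)\partial_r\big)(c-u)=\frac{cu}{r}.
\]
When $\Ma<1$, put $A=\log(c+u)$, $B=\log(c-u)$ and $k(y)=e^{-y}$.
Introduce the weighted operators
\begin{equation}\label{b1}
L_+=r\big(k(A)\partial_t+\partial_r\big),\qquad
L_-=r\big(k(B)\partial_t-\partial_r\big),
\end{equation}
and write
\[
\sigma=A-B,\qquad S=\sinh\sigma .
\]
Since $cu/(c^2-u^2)=S/2$, the equations become
\begin{equation}\label{b2}
L_-A=\tfrac12S,\qquad L_+B=\tfrac12S,\qquad A=B\ \text{ on }r=0 .
\end{equation}

For a membrane, use the variables of Theorem \ref{thm14}. The identity
$\varphi_{rt}=\varphi_{tr}$ and equation \eqref{a3} read
\begin{align*}
\cosh\chi\cosh s\;s_t-\sinh\chi\sinh s\;\chi_t&=\chi_r,\\
\cosh\chi\cosh s\;\chi_t-\sinh\chi\sinh s\;s_t&=s_r+r^{-1}\sinh s\cosh s .
\end{align*}
Their sum and difference give \eqref{b1}--\eqref{b2} with
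$k(y)=\cosh y$. In both cases
\begin{equation}\label{b3}
\Ma=\tanh\frac{|\sigma|}{2},\qquad
\frac{k'(A)-k'(B)}{k(A)+k(B)}=\tanh\frac\sigma2 .
\end{equation}
From now on we work with \eqref{b2}, so Theorem \ref{thm14} is proved
together with Theorems \ref{thm11} and \ref{thm13}.

Define
\begin{equation}\label{b4}
X=L_+A,\qquad Y=L_-B,\qquad Z=A+\tfrac23X,\qquad U=L_+Z,
\end{equation}
and
\begin{equation}\label{b5}
\lambda=\tfrac32-\cosh\sigma,\qquad \nu=\tfrac12(3-\cosh\sigma).
\end{equation}
The functions $\sigma,X,Y,U$ are smooth up to the axis and vanish on
it. We always have $\lambda\le1/2$, and by \eqref{b3}
\begin{equation}\label{b6}
\lambda\ge0\quad\Longleftrightarrow\quad\Ma\le1/\sqrt5 .
\end{equation}

The main observation is that $Z$ satisfies the exact equations
\begin{equation}\label{b7}
L_-Z=\lambda(A-Z),\qquad L_+A=\tfrac32(Z-A).
\end{equation}
Thus $A$ relaxes to $Z$ along outgoing characteristics. When
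$\lambda\ge0$, $Z$ relaxes to $A$ along incoming ones. The singular
source in \eqref{b2} has been replaced by two averaging processes, and
this is where the number $1/\sqrt5$ comes from.

With $\vartheta=k(A)/k(B)$ we have $L_+=(1+\vartheta)D+\vartheta L_-$.
By \eqref{b2} and \eqref{b7}, the functions in \eqref{a6} are therefore
the initial values of $X$, $Z$ and $U$. For admissible data with
$\sup\Ma<1$, the numbers $m$ and $M$ are finite.

For $0<\ell\le T$ let
\[
N_\ell=\{T-\ell\le t<T,\ 0\le r\le\ell\},\qquad
\omega(\ell)=\sup_{N_\ell}\max(A,Z)-\inf_{N_\ell}\min(A,Z).
\]

\begin{thm}\label{thm21}
Assume $(H_1)$ and $(H_2)$, so that $\lambda\ge\lambda_0$ on
$[0,T)\times[0,\infty)$ for some $\lambda_0>0$. Then the following
hold.

Amplitude estimate:
\begin{equation}\label{b8}
m\le A,\ B,\ Z\le M .
\end{equation}

Oscillation estimate: there are $\theta,\delta\in(0,1)$, depending only
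on $m$, $M$ and $\lambda_0$, such that
\begin{equation}\label{b9}
\omega(\theta\ell)\le(1-\delta)\,\omega(\ell),\qquad 0<\ell\le T .
\end{equation}

Gradient estimate: there is a constant $C$ such that
\begin{equation}\label{b10}
|X|+|Y|+|\sigma|\le Cr\quad\text{on }[0,T)\times[0,\infty).
\end{equation}
\end{thm}

\begin{rem}\label{rem21}
Theorem \ref{thm21} implies Theorem \ref{thm11}. By \eqref{b8}, $W$
stays in a compact subset of the state space. We have
\[
r\partial_t=\frac{L_++L_-}{k(A)+k(B)},\qquad
r\partial_r=\frac{k(B)L_+-k(A)L_-}{k(A)+k(B)} .
\]
Hence \eqref{b2} and \eqref{b10} bound the first derivatives of $A$ and
$B$. The bound on $\sigma/r$ controls $u/r$, respectively
$\varphi_r/r$. So $\nabla W$ is bounded on $[0,T)\times\R^2$, and
Remark \ref{rem11} gives $T<T^*$.
\end{rem}

Below, $C$ denotes a constant that may depend on the solution and on
$T$, but not on the point $(t,r)$.

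\section{Properties of Characteristics}

The outgoing characteristics are the curves $dt/dr=k(A)$, and the
incoming ones are the curves $dt/dr=-k(B)$. Along the former, $L_+$ is
differentiation with respect to $\log r$. Along the latter, $L_-$ is
differentiation with respect to $-\log r$. Both operators point to the
future. Followed backward, an outgoing characteristic reaches the axis
or the initial line. An incoming one reaches the initial line at a
point with $r>0$.

\begin{lem}\label{lem31}
A smooth solution of \eqref{b2} satisfies \eqref{b7} and
\begin{equation}\label{c1}
L_+\sigma=X-\tfrac12S,\qquad L_-X=-\lambda X-\tfrac34S,\qquad
L_+Y=\lambda Y+\tfrac34S,
\end{equation}
\begin{equation}\label{c2}
L_-U=-EU+FX,\qquad L_+X=\tfrac32(U-X),
\end{equation}
where
\begin{equation}\label{c3}
E=\lambda+\nu,\qquad
F=\lambda+\tfrac23\lambda\nu+\tfrac23SX-\tfrac13S^2 .
\end{equation}
\end{lem}

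\begin{proof}
We first show that
\begin{equation}\label{c4}
L_-L_+=L_+L_--\nu(L_++L_-).
\end{equation}
The commutator $[L_-,L_+]$ annihilates $r$, and so does $L_++L_-$. By
\eqref{b2} and \eqref{b3},
\begin{align*}
[L_-,L_+]\,t&=L_-\big(rk(A)\big)-L_+\big(rk(B)\big)\\
&=-r\big(k(A)+k(B)\big)\Big(1-\frac S2\tanh\frac\sigma2\Big)
=-\nu\,(L_++L_-)\,t,
\end{align*}
because $S\tanh(\sigma/2)=\cosh\sigma-1$. This proves \eqref{c4}.

The first identity in \eqref{c1} is immediate. Applying \eqref{c4} to
$A$ and to $B$ gives
\begin{align*}
L_-X&=\tfrac12\cosh\sigma\,\big(X-\tfrac12S\big)-\nu\big(X+\tfrac12S\big)
=-\lambda X-\tfrac34S,\\
L_+Y&=\tfrac12\cosh\sigma\,\big(\tfrac12S-Y\big)+\nu\big(\tfrac12S+Y\big)
=\lambda Y+\tfrac34S .
\end{align*}
Consequently
\[
L_-Z=\tfrac12S+\tfrac23L_-X=-\tfrac23\lambda X=\lambda(A-Z).
\]
The second equations in \eqref{b7} and \eqref{c2} follow from the
definition of $Z$. Finally, apply \eqref{c4} to $Z$ and use
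$L_+\lambda=-S(X-\frac12S)$:
\[
L_-U=-\lambda(U-X)+\tfrac23S\big(X-\tfrac12S\big)X-\nu U
+\tfrac23\nu\lambda X .
\]
This is the first equation in \eqref{c2}.
\end{proof}

\begin{lem}\label{lem32}
Let $w$ be bounded on a segment of an outgoing characteristic with past
endpoint $P$, and let $L_+w=-bw+f$ there, with $b\ge b_0>0$. Then
\[
|w|\le\max\{|w(P)|,\ b_0^{-1}\sup|f|\}
\]
on the segment. If $P$ is on the axis, the first entry can be dropped.
The same bound holds for $L_-$ on an incoming segment.
\end{lem}

\begin{proof}
Integrate $L_\pm|w|\le-b_0|w|+\sup|f|$ with respect to $\pm\log r$. If
$P$ is on the axis, the parameter interval is infinite and the initial
term vanishes.
\end{proof}

We call a set
\[
\mathcal D=\{t_0\le t\le t_1,\ 0\le r\le R(t)\},\qquad R>0,
\]
a \emph{rectangle} if $R$ is constant, and a \emph{truncated cone} if
$r=R(t)$ is an incoming characteristic. The next lemma needs no
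boundary condition on the axis.

\begin{lem}\label{lem33}
Let $\mathcal D$ be a rectangle or a truncated cone. Let $f,g$ be
continuous on $\mathcal D$ and $C^1$ for $r>0$. Suppose that for $r>0$
\begin{equation}\label{c5}
L_-f\ge ag-bf,\qquad L_+g\ge\tfrac32(f-g),
\end{equation}
where the functions $a,b$ satisfy
\begin{equation}\label{c6}
a\ge0,\qquad \tfrac74a<b+\tfrac12 .
\end{equation}
Assume that $f,g\ge0$ at $t=t_0$. If $\mathcal D$ is a rectangle,
assume also that $f\ge0$ at $r=R$. Then $f,g\ge0$ in $\mathcal D$.
\end{lem}

\begin{proof}
For $\epsilon>0$ put
\[
f_\epsilon=f+\epsilon r^{-1/2},\qquad
g_\epsilon=g+\tfrac74\epsilon r^{-1/2}.
\]
We have $L_\mp r^{-1/2}=\pm\frac12r^{-1/2}$. By \eqref{c6} and
$-\frac78>-\frac98$, the pair $(f_\epsilon,g_\epsilon)$ satisfies
\eqref{c5} with strict inequalities. Both functions are positive near
the axis and at $t=t_0$.

If they are not positive everywhere, there is an earliest point $P$ at
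which one of them vanishes, and both are nonnegative at $P$.

Suppose $f_\epsilon(P)=0$. Then $P$ is not on the lateral side of a
rectangle, so a short piece of the incoming characteristic in the past
of $P$ lies in $\mathcal D$. Hence $L_-f_\epsilon(P)\le0$. This
contradicts $L_-f_\epsilon(P)>ag_\epsilon(P)\ge0$.

Suppose $g_\epsilon(P)=0$. The outgoing characteristic in the past of
$P$ lies in $\mathcal D$, so $L_+g_\epsilon(P)\le0$. This contradicts
$L_+g_\epsilon(P)>\frac32f_\epsilon(P)\ge0$.

Letting $\epsilon\to0$ completes the proof.
\end{proof}

Condition \eqref{c6} holds for $a=b=\lambda$ whenever $\lambda\ge0$,
since $\lambda\le1/2$.

\section{Maximum Principle and Decay of Oscillation}

This section proves \eqref{b8}, \eqref{b9} and part (i) of Theorem
\ref{thm12}.

\begin{prop}\label{prop41}
Let $(A,B)$ be a smooth solution of \eqref{b2} on a truncated cone,
with $\lambda\ge0$. If $A$, $B$ and $Z$ take values in $[m,M]$ on the
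base, then they do so in the whole truncated cone.
\end{prop}

\begin{proof}
By \eqref{b7}, Lemma \ref{lem33} applies to the pairs $(M-Z,M-A)$ and
$(Z-m,A-m)$. This gives the bounds for $A$ and $Z$.

Now $L_+B=\frac12\sinh(A-B)$ is negative where $B>M$ and positive where
$B<m$. Each outgoing characteristic starts on the base or on the axis,
and $B=A$ on the axis. So $B$ starts in $[m,M]$ and cannot leave it.
\end{proof}

Every point of $[0,T)\times[0,\infty)$ lies in a truncated cone with
base at $t=0$, so \eqref{b8} follows.

For a flow in a backward cone, every point with $r<R(t)$ lies in a
truncated cone contained in $\{r<R(t)\}$, because distinct incoming
characteristics do not meet. Proposition \ref{prop41}, \eqref{b6} and
continuity up to $r=R(t)$ then give Theorem \ref{thm12}(i).

We turn to \eqref{b9}. By \eqref{b8} there is $\Lambda\ge1$ with
\[
\Lambda^{-1}\le k(A),\ k(B)\le\Lambda .
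\]
Fix $\ell$, and write $\omega=\omega(\ell)$ and $h=\ell/(9\Lambda^3)$.
The proof has three steps.

\bigskip
\emph{Step 1. Reduction to a nonnegative solution.}
\bigskip

Let
\[
N'=\{T-4\Lambda h\le t<T,\ 0\le r\le5\Lambda^2h\}.
\]
An outgoing characteristic followed backward from $N'$ reaches the axis
without leaving $N_\ell$. On $N_\ell$ we have
$|X|=\frac32|Z-A|\le\frac32\omega$. Apply Lemma \ref{lem32} to the
first equation in \eqref{c1}, with $b=S/(2\sigma)\ge1/2$. Using also
$|S|\le|\sigma|\cosh\sigma\le\frac32|\sigma|$, we get
\begin{equation}\label{d1}
|\sigma|\le3\omega,\qquad |L_-A|=\tfrac12|S|\le\tfrac94\omega
\qquad\text{in }N' .
\end{equation}

Let $M_\ell$ and $m_\ell$ be the supremum and the infimum in the
definition of $\omega$, and let
\[
P_0=\big(T-(1+3\Lambda)h,\ h\big)\in N' .
\]
If $A(P_0)\le(M_\ell+m_\ell)/2$, put $(f,g)=(M_\ell-Z,M_\ell-A)$.
Otherwise put $(f,g)=(Z-m_\ell,A-m_\ell)$. In either case $f,g\ge0$ in
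$N_\ell$, and
\begin{equation}\label{d2}
L_-f=\lambda(g-f),\qquad L_+\big(r^{3/2}g\big)=\tfrac32r^{3/2}f,\qquad
g(P_0)\ge\tfrac12\omega .
\end{equation}
It suffices to bound $f$ and $g$ from below by $\delta\omega$ in
$N_{\theta\ell}$.

\bigskip
\emph{Step 2. A lower bound that degenerates on the axis.}
\bigskip

Let $P=(t,r)\in N_h$ with $r>0$. Describe the incoming characteristic
through $P$ by $t=t_-(r')$, and the outgoing characteristic through
$P_0$ by $t=t_+(r')$. Then
\[
t_-(2h)\ge T-(1+2\Lambda)h\ge t_+(2h).
\]
For $r'\ge h$ we have $t_-(r')<T-(r'-h)/\Lambda$. So the incoming curve
descends to the time of $P_0$ before $r'$ reaches $5\Lambda^2h$. Hence
the two curves meet at a point $P_1$ of radius
\[
r_1\in[2h,\,5\Lambda^2h],
\]
and the arcs $P_0P_1$ and $P_1P$ lie in $N'$.

By \eqref{d2}, $r^{3/2}g$ is nondecreasing from $P_0$ to $P_1$. Thus
\[
g(P_1)\ge\delta_1\omega,\qquad \delta_1=\tfrac12(5\Lambda^2)^{-3/2}.
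\]
Parametrize the arc $P_1P$ by $\tau=\log(r_1/r')$. The parameter
interval has length at least $\log2$, which exceeds $\delta_1/6$. By
\eqref{d1}, $g\ge\delta_1\omega/2$ for $0\le\tau\le\delta_1/6$. On the
whole arc,
\[
\frac{d}{d\tau}\big(e^{\tau/2}f\big)
=e^{\tau/2}\Big(\lambda g+\big(\tfrac12-\lambda\big)f\Big)\ge\lambda_0g .
\]
Integration gives
$f(P)\ge(r/r_1)^{1/2}\lambda_0\delta_1^2\omega/12$. Since $r\le h$, we
conclude that
\begin{equation}\label{d3}
f\ge\delta_2\,\omega\,\frac rh\quad\text{in }N_h,\qquad
\delta_2=\frac{\lambda_0\delta_1^2}{12\sqrt5\,\Lambda}.
\end{equation}

Put $t_0=T-h/2$ and
\[
\mathcal R=\{t_0\le t<T,\ 0\le r\le h/(2\Lambda)\}.
\]
Outgoing characteristics followed backward from $\mathcal R$ reach the
axis inside $N_h$. Integrating the second equation in \eqref{d2} from
the axis and using \eqref{d3}, we get
\begin{equation}\label{d4}
g\ge\frac35\,\delta_2\,\omega\,\frac rh\quad\text{in }\mathcal R .
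\end{equation}

\bigskip
\emph{Step 3. A barrier that reaches the axis.}
\bigskip

Let $\eta=\delta_2\omega/(4\Lambda h)$ and
\[
\bar f=\eta(t-t_0+3\Lambda r),\qquad \bar g=\eta(t-t_0+\Lambda r).
\]
Then
\begin{align*}
L_-\bar f&=\eta r\big(k(B)-3\Lambda\big)\le-2\Lambda\eta r
\le\lambda(\bar g-\bar f),\\
L_+\bar g&=\eta r\big(k(A)+\Lambda\big)\le2\Lambda\eta r
\le\tfrac32(\bar f-\bar g).
\end{align*}
On the bottom of $\mathcal R$, \eqref{d3} and \eqref{d4} give
$\bar f\le f$ and $\bar g\le g$. On its lateral side we have
$t-t_0\le h/2=\Lambda r$, so $\bar f\le4\Lambda\eta r\le f$.

Apply Lemma \ref{lem33} to $(f-\bar f,g-\bar g)$ on the rectangles
$\mathcal R\cap\{t\le t_1\}$, for $t_1<T$. It shows that
$f,g\ge\eta(t-t_0)$ in $\mathcal R$. In particular
\[
f,\ g\ge\frac{\delta_2\,\omega}{16\Lambda}\quad\text{in }N_{h/(4\Lambda)} .
\]
This proves \eqref{b9} with $\theta=1/(36\Lambda^4)$ and
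$\delta=\delta_2/(16\Lambda)$.

\section{Estimates for the Gradient}

Here we prove \eqref{b10} by applying the comparison lemma twice to the
differentiated system \eqref{c2}.

\bigskip
\emph{Step 1. Preliminary bounds.}
\bigskip

By \eqref{b8}, $X$ is bounded, and hence so is $F$. Also
$E=3-\frac32\cosh\sigma\ge\frac34$. An incoming characteristic through
a point with $r\le1$ starts at a radius at most $1+\Lambda T$. Lemma
\ref{lem32} and \eqref{c2} therefore give
\begin{equation}\label{e1}
|U|\le C\quad\text{for }0\le t<T,\ 0\le r\le1 .
\end{equation}

By \eqref{b9}, $\omega(\ell)\to0$ as $\ell\to0$. By \eqref{d1}, both
$X$ and $\sigma$ then tend to zero at $(T,0)$. From \eqref{c3},
\begin{equation}\label{e2}
\big|E-\tfrac32\big|+\big|F-\tfrac56\big|\le C\big(\sigma^2+|\sigma X|\big).
\end{equation}
We can thus fix $\ell\le\min(1,T)$ so small that
\begin{equation}\label{e3}
F\ge0,\qquad \tfrac74F<E+\tfrac12,\qquad E-\tfrac34F\ge\tfrac12
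\qquad\text{in }N_\ell .
\end{equation}
The solution is smooth at time $T-\ell$, so
\begin{equation}\label{e4}
|U|+|X|+|\sigma|\le Cr\quad\text{for }t=T-\ell,\ 0\le r\le\ell .
\end{equation}

Let $0<r_0\le\ell$. Suppose that on $N_\ell\cap\{r\le r_0\}$ two
functions $\bar U(r)$, $\bar X(r)$ satisfy
\begin{equation}\label{e5}
L_-\bar U+E\bar U-F\bar X\ge0,\qquad
L_+\bar X=\tfrac32(\bar U-\bar X),\qquad \bar U,\ \bar X\ge r/3 .
\end{equation}
For large $K$, the pairs $(K\bar U\pm U,\,K\bar X\pm X)$ satisfy the
hypotheses of Lemma \ref{lem33} with $a=F$ and $b=E$, on all rectangles
$[T-\ell,t_1]\times[0,r_0]$ with $t_1<T$. This follows from
\eqref{c2}, \eqref{e1}, \eqref{e3} and \eqref{e4}, and $K$ does not
depend on $t_1$. Hence \eqref{e5} implies $|X|\le K\bar X$ on
$N_\ell\cap\{r\le r_0\}$.

\bigskip
\emph{Step 2. The bound $|X|+|\sigma|\le Cr^{1/2}$.}
\bigskip

Take $r_0=\ell$, $\bar U=r^{1/2}$ and $\bar X=\frac34r^{1/2}$. Then
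\[
L_-\bar U+E\bar U-F\bar X=\big(E-\tfrac34F-\tfrac12\big)r^{1/2}\ge0,
\]
and the other conditions in \eqref{e5} are immediate. So
$|X|\le Cr^{1/2}$ in $N_\ell$. By \eqref{c1}, for any $\alpha>0$,
\begin{equation}\label{e6}
L_+\frac{\sigma}{r^\alpha}
=-\Big(\alpha+\frac{S}{2\sigma}\Big)\frac{\sigma}{r^\alpha}
+\frac{X}{r^\alpha}.
\end{equation}
Lemma \ref{lem32} with $\alpha=1/2$, together with \eqref{e4}, gives
$|\sigma|\le Cr^{1/2}$ in $N_\ell$. Now \eqref{e2} yields a constant
$C_1$ with
\begin{equation}\label{e7}
\big|E-\tfrac32\big|+\big|F-\tfrac56\big|\le C_1r\quad\text{in }N_\ell .
\end{equation}

\bigskip
\emph{Step 3. Proof of \eqref{b10}.}
\bigskip

Take
\[
\bar U=r-r^{3/2},\qquad \bar X=\tfrac35r-\tfrac12r^{3/2}.
\]
Then $L_+\bar X=\frac32(\bar U-\bar X)$, and both functions lie between
$r/3$ and $r$ when $r\le1/4$. A direct calculation gives
\[
L_-\bar U+\tfrac32\bar U-\tfrac56\bar X=\tfrac5{12}r^{3/2}.
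\]
By \eqref{e7},
\[
L_-\bar U+E\bar U-F\bar X\ge\tfrac5{12}r^{3/2}-C_1r^2\ge0
\]
for $r\le r_0$, if $r_0\le\min(\ell,1/4)$ is small enough. Hence
$|X|\le Cr$ on $N_\ell\cap\{r\le r_0\}$.

The same bound holds for $r\ge r_0$ because $X$ is bounded. It holds
for $t\le T-\ell$ by Remark \ref{rem11}. So $|X|\le Cr$ everywhere on
$[0,T)\times[0,\infty)$.

Since $\sigma/r$ is bounded at $t=0$, equation \eqref{e6} with
$\alpha=1$ and Lemma \ref{lem32} give $|\sigma|\le Cr$. Finally, by
\eqref{c1},
\[
L_+\frac Yr=-(1-\lambda)\frac Yr+\frac{3S}{4r},\qquad
1-\lambda\ge\frac12,
\]
and $Y/r$ is bounded at $t=0$. One more application of Lemma
\ref{lem32} gives $|Y|\le Cr$. This completes the proof of Theorem
\ref{thm21}, and hence of Theorem \ref{thm11}.

\section{Global Existence for Large Data}

To prove Theorem \ref{thm13}, let $[0,T_1)$ be the largest half-open
subinterval of $[0,T^*)$ starting at $0$ on which $\Ma\le1/\sqrt5$. The
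function $t\mapsto\sup_x\Ma(t,x)$ is continuous, so $T_1>0$. By
Proposition \ref{prop41}, \eqref{b8} holds on $[0,T_1)$.

We shall show that $\Ma\le\mu$ on $[0,T_1)$ for some $\mu<1/\sqrt5$.
Continuity then gives $T_1=T^*$, and Theorem \ref{thm11} gives
$T^*=\infty$.

\bigskip
\emph{Case 1. Condition $(H_3)$.}
\bigskip

Let $\sigma_*=\log\frac{3+\sqrt5}{2}$, so that $\cosh\sigma_*=3/2$ and
$\sinh\sigma_*=\sqrt5/2$. By hypothesis there is $\sigma_1<\sigma_*$
with
\[
\sup|\sigma_0|<\sigma_1,\qquad M-m<\sigma_1+\tfrac13\sinh\sigma_1 .
\]
By \eqref{b8}, $Z\le M$ and $A=B+\sigma\ge m+\sigma$. So wherever
$\sigma\ge\sigma_1$,
\[
L_+\sigma=\tfrac32(Z-A)-\tfrac12S
\le\tfrac32\big(M-m-\sigma-\tfrac13S\big)<0 .
\]
In the same way, $Z\ge m$ and $A\le M+\sigma$ give $L_+\sigma>0$
wherever $\sigma\le-\sigma_1$.

Every outgoing characteristic starts at a point where
$|\sigma|<\sigma_1$. Hence $|\sigma|\le\sigma_1$ on $[0,T_1)$, and we
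may take $\mu=\tanh(\sigma_1/2)$.

\bigskip
\emph{Case 2. Condition $(H_4)$.}
\bigskip

Suppose that $|S|\le1$ and $|X|\le1/2$ at some point. Then
$0<\lambda\le\frac12$, $\nu>\frac34$ and
\[
-\tfrac23\le\tfrac23SX-\tfrac13S^2\le\tfrac1{12}.
\]
By \eqref{c3},
\begin{equation}\label{f1}
-E<-\tfrac23\le F\le\lambda+\tfrac13\nu+\tfrac1{12}<E .
\end{equation}

We claim that $\max\{|U|,|X|,|S|/2\}<1/2$ in every truncated cone with
base at $t=0$ and top before $T_1$. This holds on the base and on the
axis. If the claim fails, let $P$ be an earliest point where the
maximum equals $1/2$. We exclude the three possibilities in turn.

On the outgoing characteristic that ends at $P$, \eqref{c2} gives
\[
L_+\Big(r^{3/2}\big(\tfrac12\pm X\big)\Big)
=\tfrac32r^{3/2}\big(\tfrac12\pm U\big)\ge0 .
\]
The differentiated quantity is positive before $P$, so $|X(P)|<1/2$.

If $|S(P)|=1$, then \eqref{c1} gives $L_+|\sigma|\le|X|-\frac12<0$ at
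$P$. This contradicts the choice of $P$.

If $|U(P)|=1/2$, then \eqref{c2} and \eqref{f1} give
$L_-|U|\le\frac12(|F|-E)<0$ at $P$. This is again a contradiction.

The claim follows. Thus $|S|<1$ on $[0,T_1)$, and we may take
$\mu=\sqrt2-1<1/\sqrt5$. Theorems \ref{thm13} and \ref{thm14} are
proved.

\section{Sharpness of the Critical Mach Number}

It remains to prove Theorem \ref{thm12}(ii). In this section
$k(y)=e^{-y}$. Fix a real number $\gamma$ with
\begin{equation}\label{g1}
\frac{\sqrt5}{4}<|\gamma|<1,
\end{equation}
and put $\kappa=1/(1+\gamma)$ and $z=r/(1-t)^\kappa$.

\bigskip
\emph{Step 1. A self-similar solution near the centre.}
\bigskip

We look for a solution of \eqref{b2} of the form
\[
e^A=\kappa(1-t)^{\kappa-1}e^{\alpha(z)},\qquad
e^B=\kappa(1-t)^{\kappa-1}e^{\beta(z)} .
\]
Let $y_+=ze^{-\alpha}$ and $y_-=ze^{-\beta}$. Then
\begin{equation}\label{g2}
L_\pm\log(1-t)=-y_\pm/\kappa,\qquad L_\pm\log z=y_\pm\pm1 .
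\end{equation}
Since $(1-\kappa)/\kappa=\gamma$, the system \eqref{b2} reduces to
\begin{equation}\label{g3}
z\alpha'=\frac{\gamma y_--S/2}{1-y_-},\qquad
z\beta'=\frac{S/2-\gamma y_+}{1+y_+},\qquad S=\sinh(\alpha-\beta).
\end{equation}

We use the classical theorem of Briot and Bouquet. Let $G(z,w)$ be
analytic near the origin, with $G(0,0)=0$, and suppose that
$\partial_wG(0,0)$ has no positive integer eigenvalue. Then
$zw'=G(z,w)$ has exactly one analytic solution with $w(0)=0$.

For \eqref{g3} the eigenvalues are $0$ and $-1$, so there is a unique
analytic solution with $\alpha(0)=\beta(0)=0$. The system is invariant
under $(z,\alpha,\beta)\mapsto(-z,\beta,\alpha)$, and uniqueness gives
$\alpha(-z)=\beta(z)$. Therefore $c$ is even in $r$ and $u$ is odd, and
the flow is analytic at $x=0$. The first order terms in \eqref{g3} give
$\sigma'(0)=\gamma$.

\bigskip
\emph{Step 2. Continuation to the sonic line.}
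\bigskip

Let $[0,z_*)$ be the maximal interval on which the solution exists and
$y_-<1$. By \eqref{g3},
\[
z\sigma'=\frac{\gamma(y_++y_-)-\frac12S\,(2+y_+-y_-)}{(1-y_-)(1+y_+)} .
\]
For $z>0$, the numerator has the sign of $\gamma$ where $S=0$. It
equals $2\gamma(y_--1)$ where $S=2\gamma$. Since $\sigma'(0)=\gamma$,
it follows that
\begin{equation}\label{g4}
0<\frac{S}{2\gamma}<1\quad\text{for }0<z<z_* .
\end{equation}
In particular $\sigma$ and $z\beta'$ are bounded, and
\[
z(\log y_-)'=\frac{1-S/2+(1+\gamma)y_+}{1+y_+}\ge1-|\gamma|>0 .
\]
Hence $z_*$ is finite, and $\alpha$ and $\beta$ are bounded. By
maximality, $y_-$ increases to $1$ as $z\to z_*$. Its derivative is
bounded near $z_*$, so the variable $\zeta$ defined by
\[
d\zeta=\frac{dz}{z(1-y_-)}
\]
tends to $+\infty$ as $z\to z_*$. In this variable,
\[
\frac{d\sigma}{d\zeta}=\gamma y_--\tfrac12S-(1-y_-)z\beta'
=\gamma-\tfrac12\sinh\sigma+o(1).
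\]
Therefore $S\to2\gamma$. The functions $\alpha$ and $\beta$ have limits
at $z_*$, and by \eqref{g3} so does $\beta'$.

\bigskip
\emph{Step 3. Regularity at the sonic line.}
\bigskip

By \eqref{g2},
\[
X=L_+A=\gamma y_++(1+y_+)z\alpha'
\]
is a function of $z$ alone, and $L_-X=-dX/d\zeta$. The second identity
in \eqref{c1} becomes
\[
\frac{dX}{d\zeta}=\lambda X+\tfrac34S .
\]
As $\zeta\to\infty$,
\[
\lambda\to\tfrac32-\sqrt{1+4\gamma^2},
\]
and this limit is negative by \eqref{g1}. Hence $X$ has a finite limit,
and so has $\alpha'$. Thus $\alpha,\beta\in C^1([0,z_*])$.

By \eqref{g2}, the curve $r=z_*(1-t)^\kappa$ is an incoming
characteristic. We have obtained a flow in the backward cone
\[
0\le t<1,\qquad |x|\le z_*(1-t)^\kappa .
\]
By \eqref{b3} and \eqref{g4}, it satisfies
\[
\Ma\le\frac{2|\gamma|}{1+\sqrt{1+4\gamma^2}} .
\]
The right side tends to $1/\sqrt5$ as $|\gamma|$ decreases to
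$\sqrt5/4$, so it is at most $\mu$ for a suitable $|\gamma|$.

Finally, $\rho$ is comparable to $(1-t)^{\gamma/(1+\gamma)}$ throughout
the cone. The negative choice of $\gamma$ gives $\rho\to\infty$, and
the positive choice gives $\rho\to0$. This completes the proof of
Theorem \ref{thm12}.

\end{document}
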